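\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[a4paper,total={450pt,675pt}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb X}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
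\allowdisplaybreaks

\begin{document}
\title[$L^p$ heat asymptotics on homogeneous manifolds]{$L^p$ asymptotics for the heat equation on homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long-time $L^p$ behavior of the heat equation on homogeneous Riemannian manifolds. On every such manifold, and for every $1\le p\le\infty$, we determine the exponential decay rate of the norm $\|h_t\|_p$ of the heat kernel and the velocity of the region that carries it. Both come from maximizing a principal eigenvalue over the zonotope spanned by the roots. On a class of $NA$ groups with arbitrary left-invariant metrics, for all $p\ge2$ and all regular $p<2$, we prove that $\|h_t\|_p\sim c_p\,t^{-\kappa_p}e^{-\lambda_pt}$ and construct a mass function $M_p(u_0)$ such that the solution with datum $u_0$ satisfies
\[
\|u(t,\cdot)-M_p(u_0)\,h_t\|_p=\mathrm o(\|h_t\|_p).
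\]
This covers all $1\le p\le\infty$ on every homogeneous Hadamard manifold without Euclidean factor and on every homogeneous Einstein manifold of negative scalar curvature. In contrast with symmetric spaces, $\kappa_p$ can be irrational for $p\geq2$, and for general metrics phase transitions can occur strictly between $p=1$ and $p=2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In $\R^n$, heat flow eventually forgets everything about an integrable initial datum $u_0$ except its mass $M=\int u_0$. If $h_t$ is the Gaussian kernel, then the solution $u$ satisfies
\begin{equation}\label{eq:euclid}
\|u(t,\cdot)-M\,h_t\|_p=\mathrm o(\|h_t\|_p)\qquad\text{as } t\to\infty,\quad 1\le p\le\infty.
\end{equation}
For extensions to non-negative Ricci curvature, see \cite{GPZ23}.

V\'azquez \cite{Vaz22} discovered that \eqref{eq:euclid} fails for non-radial data on hyperbolic space. On symmetric spaces of non-compact type, radial data were treated by Anker, Papageorgiou and Zhang \cite{APZ23} and by Naik, Ray and Sarkar \cite{NRS24}. Papageorgiou then removed radiality by letting the mass be a function. We state her result together with the norm estimates of Anker and Ji.

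\begin{theorem}[\cite{AJ99,Pap24}]\label{thm:known}
Let $G/K$ be a symmetric space of non-compact type and rank $\ell$, with $\chi$ positive reduced roots and half sum of positive roots $\rho$. For $t\ge1$,
\[
\|h_t\|_p\asymp
\begin{cases}
t^{-\ell/(2p')}\,e^{-4|\rho|^2t/(pp')}&\text{if }1\le p<2,\\
t^{-\ell/4-\chi/2}\,e^{-|\rho|^2t}&\text{if }p=2,\\
t^{-\ell/2-\chi}\,e^{-|\rho|^2t}&\text{if }2<p\le\infty.
\end{cases}
\]
For $u_0$ in a weighted $L^1$ space, \eqref{eq:euclid} holds with $M$ replaced by a function $M_p(u_0)$. It is the integral of $u_0$ against the power $1/p$ of the Poisson kernel if $p\le2$, and it is $(u_0*\varphi_0)/\varphi_0$ if $p\ge2$, where $\varphi_0$ is the ground spherical function.
\end{theorem}

Later work treats homogeneous trees \cite{Pap26} and rates of convergence on hyperbolic space \cite{CGM26}. All these non-Euclidean results rely on the radiality of the heat kernel. Our purpose is to find out what happens when the space is only homogeneous.

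Let $\X$ be a connected homogeneous Riemannian manifold with origin $o$ and heat kernel $h_t(y,x)$. Write
\[
h_t(x)=h_t(o,x),\qquad u(t,x)=\int_\X h_t(y,x)\,u_0(y)\,dy .
\]
There is always a closed group $P$ of isometries, with $P\backslash\X$ compact, which is the product of a solvable identity component and a central subgroup (Section \ref{sec:hom}). Fix such a group. Let $\fa^*$ be the space of continuous homomorphisms $P\to\R$, let $\ell=\dim\fa$, and define $H:P\to\fa$ by $\ip\xi{H(g)}=-\xi(g)$. The eigenvalues of $\Ad(g)$ on $\fn=[\fp,\fp]$ have moduli $e^{-\ip{\alpha_j}{H(g)}}$, $1\le j\le m$. We call the $\alpha_j\in\fa^*$ the \emph{roots}, and we put
\[
2\rho=\sum_j\alpha_j,\qquad
\cZ=\Big\{\sum_j\theta_j\alpha_j:\ 0\le\theta_j\le1\Big\},\qquad
\sigma(H)=\sum_j\ip{\alpha_j}H^+=\max_{z\in\cZ}\ip zH .
\]
Extend $H$ to a smooth map on $\X$ with $H(gx)=H(g)+H(x)$ and $H(o)=0$, and set
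\[
\lambda(\xi)=-\lim_{t\to\infty}\frac1t\log\int_\X h_t(x)\,e^{-\ip\xi{H(x)}}\,dx .
\]
This is the principal eigenvalue of a problem on the compact space $P\backslash\X$. When $P$ is simply transitive, give $\fa$ the inner product for which $H$ is a Riemannian submersion. Then $\lambda(\xi)=|\rho|^2-|\xi-\rho|^2$.

\begin{theorem}\label{thm:rate}
Let $\X$ be any connected homogeneous Riemannian manifold and let $1\le p\le\infty$. Let $\xi_p$ maximize $\lambda$ on $\frac1{p'}\cZ$, and put $\lambda_p=\lambda(\xi_p)$ and $v_p=\nabla\lambda(\xi_p)$. Then
\[
\|h_t\|_p=e^{-\lambda_pt+\mathrm o(t)}\qquad\text{as }t\to\infty .
\]
For every $\varepsilon>0$, the $L^p$ norm of $h_t$ on $\{x:|H(x)-tv_p|\ge\varepsilon t\}$ is exponentially smaller than $\|h_t\|_p$. If $P$ is simply transitive, then
\[
\lambda_p=|\rho|^2-\dist\big(\rho,\tfrac1{p'}\cZ\big)^2,\qquad v_p=2(\rho-\xi_p).
\]
\end{theorem}

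For exact asymptotics we consider groups $S=N\rtimes A$, where $N$ is simply connected and nilpotent, $A=\exp\fa\cong\R^\ell$, and $\ad\fa$ has real eigenvalues. Let $\fn=\bigoplus\fn_\alpha$ be the decomposition into generalized root spaces. We call $S$ an \emph{$NA$ group} if
\begin{itemize}
\item[(H1)] the roots span $\fa^*$ and lie in an open half-space bounded by a linear hyperplane;
\item[(H2)] $\ad H$ vanishes on $\fn_\alpha$ whenever $\ip\alpha H=0$.
\end{itemize}
Condition (H2) is automatic if $\ad\fa$ is diagonalizable. We give $S$ an \emph{arbitrary} left-invariant metric, take $P=S$, and identify $\fa^*$ with $\fa$.

For $v\in\fa$, let $J(v)=\{j:\ip{\alpha_j}v=0\}$ and
\[
V(v)=\bigcap_{j\in J(v)}\alpha_j^\perp,\qquad
\cC(v)=\{H\in\fa:\ \ip{\alpha_j}H>0\ \text{ for all } j\in J(v)\}.
\]
Let $\chi(v)$ be the degree of homogeneity of the positive harmonic function on the cone $\cC(v)$ that vanishes on its boundary. If $J(v)=\emptyset$, then $V(v)=\cC(v)=\fa$ and $\chi(v)=0$.

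For $p>1$, write $\xi_p=\frac1{p'}\sum\theta_j\alpha_j$ with $0\le\theta_j\le1$. By maximality, $\theta_j=1$ if $\ip{\alpha_j}{v_p}>0$ and $\theta_j=0$ if $\ip{\alpha_j}{v_p}<0$. We call $p$ \emph{regular} if one can choose $0<\theta_j<1$ for all $j\in J(v_p)$. We call $p=1$ regular if $J(v_1)=\emptyset$. For $p\ge2$ we have $\xi_p=\rho$ and $v_p=0$, and the choice $\theta_j=p'/2$ shows that every $p>2$ is regular. For a generic metric, only finitely many $p$ are not regular (Remark \ref{rem:generic}).

\begin{theorem}\label{thm:main}
Let $S$ be an $NA$ group with any left-invariant metric. Let $p\in[1,\infty]$ be regular or equal to $2$. Then there is $c_p>0$ such that
\begin{equation}\label{eq:norm}
\|h_t\|_p\sim c_p\,t^{-\kappa_p}e^{-\lambda_pt},\qquad
\kappa_p=\begin{cases}\dfrac\ell2-\dfrac{\dim V(v_p)}{2p}+\chi(v_p)&\text{if }p\ne2,\\[8pt]
\dfrac\ell4+\dfrac{\chi(0)}2&\text{if }p=2.\end{cases}
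\end{equation}
Moreover, there is a continuous kernel $k_p(y,x)>0$ with $\Delta_yk_p=-\lambda_pk_p$ and $k_p(o,x)=1$ which has the following property. Put
\[
w_p(y)=\sup_xk_p(y,x),\qquad M_p(u_0)(x)=\int_S k_p(y,x)\,u_0(y)\,dy .
\]
Then $w_p(y)\le e^{Cd(o,y)}$, and for every $u_0$ with $\int|u_0|\,w_p<\infty$,
\begin{equation}\label{eq:conv}
\|h_t\|_p^{-1}\,\|u(t,\cdot)-M_p(u_0)\,h_t\|_p\longrightarrow0\qquad\text{as }t\to\infty .
\end{equation}
\end{theorem}

In two classical families of manifolds no exponent is left out.

\begin{corollary}\label{cor:curv}
Let $\X$ be a simply connected homogeneous manifold of non-positive curvature without Euclidean factor, or a connected homogeneous Einstein manifold of negative scalar curvature. Then \eqref{eq:conv} holds for all $1\le p\le\infty$. The norm estimates of Theorem \ref{thm:known} hold with $\chi=\chi(0)$, and the quotient of their two sides has a positive limit.
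\end{corollary}

Thus the picture of Theorem \ref{thm:known}, with its single transition at $p=2$, does not require symmetry. It follows from the inequalities $\ip\rho{\alpha_j}>0$, which we derive from non-positive curvature in Section \ref{sec:curv}. When one of these products is negative the picture changes, even for metrics bi-Lipschitz to $\mathbb H^2\times\mathbb H^2$. The number of reduced roots is replaced by a cone exponent, which varies continuously with the metric. We do not prove \eqref{eq:conv} for non-regular $p<2$, nor for homogeneous manifolds that are not $NA$ groups. For those, we prove only Theorem \ref{thm:rate}.

The closest earlier results on non-symmetric groups concern the two endpoints. For $p=1$ they belong to the boundary theory of Raugi \cite{Rau77} and of Damek and Hulanicki \cite{DH90}. For $p=\infty$ they are the local limit theorems for groups of affine type \cite{Bou83,LP97} and the on-diagonal estimates of Varopoulos \cite{Var96,Var20}. Varopoulos found the connection with exit times from cones and the resulting irrational exponents. We borrow from this literature the idea of conditioning on the $A$-component of the path. Conditioning in the Weyl chamber of a symmetric space appears in \cite{ABJ02}, and our lower bound in Theorem \ref{thm:rate} follows the idea of ray approximation \cite{Kai00}. The main step towards Theorem \ref{thm:main} is Proposition \ref{prop:local}, an asymptotic formula for the heat kernel at every velocity $v\in\fa$, which replaces the formula of Anker and Ji.

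Section \ref{sec:prelim} collects preliminaries, and Section \ref{sec:rate} proves Theorem \ref{thm:rate}. Section \ref{sec:local} contains the heat kernel asymptotics and the definition of the mass functions. Theorem \ref{thm:main} and Corollary \ref{cor:curv} are proved in Sections \ref{sec:conv} and \ref{sec:curv}. The Appendix works out examples.

We write $f\lesssim g$ for $f\le Cg$, $f\asymp g$ for a two-sided bound of this kind, and $f\sim g$ for $f/g\to1$. The positive constants $c,C$ may change from line to line. We put $r^\pm=\max(\pm r,0)$ and $1/p+1/p'=1$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Homogeneous manifolds}\label{sec:hom}
The manifold $\X$ has bounded geometry. We use freely the Gaussian upper bound for bounded times, the gradient estimate for positive eigenfunctions, and the Harnack inequality
\begin{equation}\label{eq:harnack}
h_t(y,x)\le C_r\,h_{t+1}(y',x),\qquad t\ge1,\quad d(y,y')\le r;
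\end{equation}
see \cite{LY86}.

To construct $P$, let $G=RL$ be a Levi decomposition of the identity component of the isometry group. Let $Q$ be the preimage in $G$ of the solvable Iwasawa subgroup of the adjoint group of $G/R$. Then $Q$ is closed and cocompact, $Q^0$ is solvable, and $Q=Q^0Z(L)$. The linear semisimple group $\Ad_G(L)$ has finite center, so $Z(G)$ contains a subgroup of finite index of $Z(L)$. Hence $P=Q^0Z(G)$ is open and of finite index in $Q$, and it has the required properties. Any such $P$ is compactly generated and quasi-isometric to $\X$. The extension of $H$ is obtained by averaging with a cutoff function, and it is Lipschitz.

On continuous $P$-invariant functions, the operator with kernel $h_1(x,y)e^{-\ip\xi{H(y)-H(x)}}$ is compact, strictly positive and analytic in $\xi$. By the Krein--Rutman theorem its leading eigenvalue is simple. Therefore $\lambda$ is real analytic, and there are functions $\phi_\xi$ such that, locally uniformly in $\xi$,
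\begin{equation}\label{eq:phi}
e^{t\Delta}\phi_\xi=e^{-\lambda(\xi)t}\phi_\xi,\qquad \phi_\xi(o)=1,\qquad \phi_\xi\asymp e^{-\ip\xi{H(\cdot)}} .
\end{equation}

\subsection{Long products in nilpotent groups}
Let $\fn=\bigoplus\fn_\alpha$ be a nilpotent Lie algebra graded by finitely many roots $\alpha\in\fa^*$, and let $N$ be its simply connected group. We use exponential coordinates adapted to the grading. A coordinate on $\fn_\alpha$ has \emph{weight} $\alpha$, and weights add in monomials.

Fix $v\in\fa$. The roots for which $\ip\alpha v$ is positive, zero or negative define subgroups $N_+$, $N_0$, $N_-$, and $N_0$ normalizes $N_\pm$. Put
\[
N'=N_+N_0,\qquad N''=N_- .
\]
Multiplication $N'\times N''\to N$ is a polynomial bijection with polynomial inverse, and it preserves weights and Haar measures. This follows by induction along the lower central series.

\begin{lemma}\label{lem:alg}
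Write a product of elements of $N$ as $x_1\cdots x_L=n'n''$. Each coordinate of $n'$ or $n''$, of weight $\alpha$ say, is a finite sum of expressions
\begin{equation}\label{eq:iter}
\sum_{1\le s_1<\dots<s_r\le L}f_1(x_{s_1})\cdots f_r(x_{s_r}).
\end{equation}
The polynomials $f_i$ do not depend on $L$. They vanish at the identity and have weights $\beta_i$ with $\sum\beta_i=\alpha$. Put $\tau_i=\beta_i+\dots+\beta_r$ and $\tau_{r+1}=0$.
\begin{enumerate}
\item[(i)] For a coordinate of $n'$, we have $\ip{\tau_i}v\ge0$ for all $i$.
\item[(ii)] For a coordinate of $n''$, we have $\ip{\beta_1+\dots+\beta_i}v<0$ for $1\le i\le r$.
\item[(iii)] Assume \textup{(H1)}. In case \textup{(i)}, if $i<j$ and $\ip{\tau_i}v=\ip{\tau_j}v=0$, then $\tau_i-\tau_j$ is a non-empty sum of roots that vanish on $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F\ne0$ be a right $N''$-invariant polynomial on $N$ of weight $\tau$, vanishing at the identity. The coordinates of $n'$ are of this kind. Since $F$ is determined by its restriction to $N'$, we have $\ip\tau v\ge0$. In case of equality, $\tau$ is a non-empty sum of roots that vanish on $v$.

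Write
\[
F(xy)-F(x)-F(y)=\sum_kf_k(x)F_k(y),
\]
where each $f_k$ and $F_k$ has a weight and vanishes at the identity, and the $f_k$ are linearly independent. Each $F_k$ is then a linear combination of the functions $F(x\,\cdot)-F(x)-F$. So it is right $N''$-invariant and belongs to $\fn\,U(\fn)F+\R$, where the enveloping algebra acts by differentiating left translations. Telescoping gives
\[
F(x_1\cdots x_L)=\sum_sF(x_s)+\sum_k\sum_sf_k(x_s)\,F_k(x_{s+1}\cdots x_L).
\]
We iterate this identity. The iteration ends because $\fn$ acts nilpotently on the finite-dimensional space $U(\fn)F$. We obtain \eqref{eq:iter}, where $\tau_i$ is the weight of a polynomial $F^{(i)}$ of the same kind as $F$, and $F^{(j)}\in U(\fn)F^{(i)}+\R$ for $j>i$. This proves (i), and (iii) for $j=r+1$. The mirror argument, with left $N'$-invariant polynomials, proves (ii).

Now let $i<j\le r$ be as in (iii). By (H1), both $\tau_j$ and $\tau_i-\tau_j$ are non-zero. Hence $F^{(j)}=DF^{(i)}$, where $D\in U(\fn)$ has weight $\tau_i-\tau_j$. The algebra $\fn_+$ annihilates $F^{(i)}$, because no non-zero right $N''$-invariant polynomial has a weight that is negative on $v$. By the Poincar\'e--Birkhoff--Witt theorem we may therefore take $D\in U(\fn_-)U(\fn_0)$. The weight of $D$ vanishes on $v$, so $D\in U(\fn_0)$.
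\end{proof}

\subsection{The heat kernel of a cone}
Let $\cC\subseteq\fa$ be a non-empty open convex polyhedral cone. Let $\bm\pi$ be its positive harmonic function with zero boundary values, homogeneous of degree $\chi$; for $\cC=\fa$ we take $\bm\pi=1$. Let $q_t$ be the Dirichlet heat kernel of $\cC$. The estimates of \cite[Ch.~5]{GS11}, with the bound $\bm\pi(x)\gtrsim\dist(x,\partial\cC)^\chi$ valid in convex cones, give
\begin{equation}\label{eq:coneupper}
q_t(x,y)\lesssim t^{-\ell/2-\chi}\,\bm\pi(x)\bm\pi(y)\,e^{-|x-y|^2/Ct}.
\end{equation}
The expansion in Bessel functions (\cite[Lemma 1]{BS97}; see also \cite[Lemma 18]{DW15}) gives
\begin{equation}\label{eq:coneasym}
q_t(x,y)\sim c_\cC\,t^{-\ell/2-\chi}\,\bm\pi(x)\bm\pi(y)\,e^{-|y|^2/4t}\qquad\text{for } |x|=\mathrm O(1),\ |y|=\mathrm O(\sqrt t).
\end{equation}
If $\cC\ne\fa$, then $\chi\ge1$, and barriers in supporting half-spaces give
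\begin{equation}\label{eq:lip}
\bm\pi(x)\lesssim|x|^{\chi-1}\dist(x,\partial\cC).
\end{equation}
Brownian motions always have generator $\Delta$.

\section{Decay rates and critical regions}\label{sec:rate}

Theorem \ref{thm:rate} rests on the fact that the heat which reaches the level $H$ occupies a volume of about $e^{\sigma(H)}$. The next two lemmas give the two halves of this statement.

\begin{lemma}\label{lem:spread}
For $t\ge1$, and locally uniformly in $\xi\in\fa^*$,
\[
h_t(x)\lesssim\exp\big(-\lambda(\xi)t+\ip\xi{H(x)}-\sigma(H(x))\big).
\]
\end{lemma}

\begin{proof}
The group $\bar N=\exp(\ad_\fp\fn)$ is a closed simply connected nilpotent subgroup of $GL(\fp)$. Its Lie algebra has the same non-zero roots as $\fn$, because the kernel of $\ad_\fp$ is central. Choose a $P$-invariant composition series of this Lie algebra. Each quotient $W_i$ has dimension $1$ or $2$. The algebra $\fn$ acts trivially on it, and $g^{-1}\in P$ acts by a similarity of ratio $e^{\ip\alpha{H(g)}}$ for some root $\alpha$.

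Choose any linear lifts $L_i$ of the $W_i$ to the corresponding terms of the series. For any order of the factors, $(Y_i)\mapsto\prod\exp L_i(Y_i)$ is a measure-preserving bijection from $\prod W_i$ onto $\bar N$. This follows by induction and Fubini's theorem, since the last term of the series is central.

Fix the lifts once and for all. Given $g$, put first the factors on which $g^{-1}$ expands, and conjugate their lifts by $g^{-1}$. We find a compact set $U\subset\exp\fn$, independent of $g$, such that the image of $g^{-1}UgU$ in $\bar N$ has measure at least $c\,e^{\sigma(H(g))}$. So at least $c\,e^{\sigma(H(g))}$ left translates of any given compact set are needed to cover $UgU$. The action of $P$ is proper, hence the unit neighborhood $E$ of $UgUo$ satisfies $\vol E\gtrsim e^{\sigma(H(g))}$.

Given $x$, choose $g$ with $d(go,x)\le C$. Applying \eqref{eq:harnack} in both variables gives $h_t(x)\lesssim h_{t+2}(y)$ for all $y\in E$. Also $H=H(x)+\mathrm O(1)$ on $E$. By \eqref{eq:phi},
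\[
h_t(x)\vol E\lesssim\int_Eh_{t+2}\lesssim e^{-\lambda(\xi)t+\ip\xi{H(x)}}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tube}
Fix $v\in\fa$ and $0<\varepsilon<1$, and let $t$ be a large integer. Consider the sequences $o=x_0,\dots,x_t$ in $\X$ with
\[
d(x_{s-1},x_s)\le\varepsilon t,\qquad|H(x_s)-sv|\le\varepsilon t\qquad(1\le s\le t).
\]
Their endpoints form a set of volume at most $e^{t\sigma(v)+C\varepsilon t}$, where $C$ does not depend on $\varepsilon$.
\end{lemma}

\begin{proof}
Let $\mathfrak d$ be a Cartan subalgebra of $\fp$, so that $\fp=\fn+\mathfrak d$. Let $N$ and $D^0$ be the simply connected groups of $\fn$ and $\mathfrak d$. Finitely many central elements generate $P/P^0$, so $P$ is a quotient of $\hat P=N\rtimes D$ with $D=D^0\times\mathbb Z^k$. The group $D$ is nilpotent, hence unimodular and of polynomial growth. Its generalized weight spaces give a grading $\fn=\bigoplus\fn_\alpha$ such that, with $|g|$ the word length,
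\[
\|\Ad(g)|_{\fn_\alpha}\|\lesssim(1+|g|)^C\,e^{-\ip\alpha{H(g)}},\qquad g\in D.
\]

Approximate each $x_s$ by a point of $Po$, and lift the increments to elements $n_sg_s\in\hat P$ of length at most $C\varepsilon t$. Then $|\log n_s|\le e^{C\varepsilon t}$. Put $D_s=g_1\cdots g_s$ and $y_s=D_{s-1}n_sD_{s-1}^{-1}$. The product of the increments is $y_1\cdots y_tD_t$, and $|D_s|\le Ct^2$. A polynomial $f$ of weight $\beta$ satisfies $|f(y_s)|\le e^{C\varepsilon t-s\ip\beta v}$.

We apply Lemma \ref{lem:alg} to $y_1\cdots y_t$. Summation by parts gives $\sum_is_i\ip{\beta_i}v\ge0$ in case (i), and $\sum_is_i\ip{\beta_i}v\ge t\ip\alpha v$ in case (ii). After moving the $N''$-factor to the right of $D_t$, we get
\[
y_1\cdots y_tD_t=n'D_t\,n'',\qquad|\log n'|+|\log n''|\le e^{C\varepsilon t}.
\]
In the coordinates $n'gn''$, the left Haar measure of $\hat P$ is $e^{\ip\gamma{H(g)}}dn'\,dg\,dn''$, where
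\begin{equation}\label{eq:gamma}
\gamma=\sum_{\ip{\alpha_j}v\ge0}\alpha_j,\qquad\text{so that}\quad\ip\gamma v=\sigma(v).
\end{equation}
Thus all these products lie in a set of measure at most $e^{t\sigma(v)+C\varepsilon t}$. This remains true after right multiplication by a fixed compact neighborhood of the identity, which changes only the last increment. Hence the endpoints $x_t$ are covered by $e^{t\sigma(v)+C\varepsilon t}$ balls of bounded radius.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Identify $\fa$ with $\R^\ell$. For $a\in\mathbb Z^\ell$, let $Q_a=\{x:H(x)\in a+[0,1)^\ell\}$. Formula \eqref{eq:phi} bounds $h_t$ in $L^1(Q_a)$, and Lemma \ref{lem:spread} bounds it in $L^\infty(Q_a)$. Hence
\[
\|h_t\|_{L^p(Q_a)}\lesssim\exp\big(-\lambda(\xi)t+\ip\xi a-\sigma(a)/p'\big).
\]
Take $\xi=\xi_p+\eta$ with $|\eta|\le1$ and $\eta$ opposite to $a-tv_p$. Since $\ip{\xi_p}a\le\sigma(a)/p'$, Taylor's formula gives
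\[
\|h_t\|_{L^p(Q_a)}\lesssim\exp\big(-\lambda_pt-|\eta|\,|a-tv_p|+C|\eta|^2t\big).
\]
The choice $|\eta|=t^{-1/2}$ yields $\|h_t\|_p\lesssim t^{\ell/(2p)}e^{-\lambda_pt}$. Choosing for $|\eta|$ a small multiple of $\varepsilon$ shows that the norm over $\{|H-tv_p|\ge\varepsilon t\}$ is $\mathrm O(e^{-(\lambda_p+c)t})$.

For the lower bound, consider the Doob transform of Brownian motion by $\phi_{\xi_p}$. Its law at time $s$ has density $e^{\lambda_ps}\phi_{\xi_p}h_s$. By \eqref{eq:phi}, the mean of $e^{-\ip\eta{H-sv_p}}$ under this law is $\mathrm O(e^{C|\eta|^2s})$ for $|\eta|\le1$. Its displacements in unit time have uniformly exponential tails. So, with probability tending to one, its positions at integer times satisfy the hypotheses of Lemma \ref{lem:tube} with $v=v_p$. If $E_t$ is the set of endpoints in that lemma, then H\"older's inequality gives
\[
\|h_t\|_p\ge(\vol E_t)^{-1/p'}\int_{E_t}h_t
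\ge\exp\Big(t\big(-\lambda_p+\ip{\xi_p}{v_p}-\sigma(v_p)/p'-C\varepsilon\big)\Big).
\]
The first-order condition at the maximum $\xi_p$ says precisely that $\ip{\xi_p}{v_p}=\sigma(v_p)/p'$. Since $\|h_t\|_p$ is non-increasing in $t$, integer times suffice.
\end{proof}

\begin{remark}
Let $P$ be simply transitive and $1<p<2$. The point $2\rho/p'$ is the point of $\frac1{p'}\cZ$ nearest to $\rho$ if and only if $\ip\rho{\alpha_j}\ge0$ for all $j$. In that case $\lambda_p=4|\rho|^2/(pp')$, as on symmetric spaces. Otherwise $\lambda_p$ is strictly larger.
\end{remark}

\section{Heat kernel asymptotics and mass functions}\label{sec:local}

From now on $S$ is an $NA$ group with a left-invariant metric, $o$ is its identity, and $a_H=\exp(-H)$. Fix $v\in\fa$, and write $J,V,\cC,\chi$ for $J(v),V(v),\cC(v),\chi(v)$. Note that $v\in V$ and that $\cC$ and $\bm\pi$ are invariant under translation by $V$. By (H2), $\exp V$ centralizes $N_0$. With $\gamma$ as in \eqref{eq:gamma}, we use the coordinates
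\[
x=n'a_Hn'',\qquad dx=e^{\ip\gamma H}\,dn'\,dH\,dn'' .
\]
We denote by $H^\perp$ the component of $H$ orthogonal to $V$, and we put $\xi=\rho-v/2$ and $\lambda=\lambda(\xi)$.

\begin{proposition}\label{prop:local}
\textup{(i)} There is a smooth function $\Phi_v>0$ on $S\times S$ such that
\[
h_t(y,a_Hy')\sim\Phi_v(y,y')\;t^{-\ell/2-\chi}\,e^{-\sigma(H)-|H-2t\rho|^2/4t}\qquad\text{as }t\to\infty,
\]
uniformly for bounded $y,y'$ and for $H\in V$ with $|H-tv|=\mathrm O(\sqrt t)$.

\textup{(ii)} Let $v=0$. There is a smooth function $\Psi>0$ on $S$ such that
\[
h_t(y,a_H)\sim\Psi(y)\,\bm\pi(H)\;t^{-\ell/2-\chi}\,e^{-\sigma(H)-|H-2t\rho|^2/4t}\qquad\text{as }t\to\infty,
\]
uniformly for bounded $y$ and for $H/\sqrt t$ in a compact subset of $\cC$.

Both limits are eigenfunctions of $-\Delta_y$ with eigenvalue $\lambda$.
\end{proposition}

The kernels of the mass functions are defined as follows. For regular $p$, take $v=v_p$. For $x=n'a_Hn''$ and $z=n'a_{H^\perp}$, put
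\begin{equation}\label{eq:kp}
k_p(y,x)=\frac{\Phi_v(z^{-1}y,\,n'')}{\Phi_v(z^{-1},\,n'')}.
\end{equation}
For $p=2$ and $x=na_H$, put
\begin{equation}\label{eq:k2}
k_2(y,x)=\frac{\Psi(n^{-1}y)}{\Psi(n^{-1})}.
\end{equation}

The proof of Proposition \ref{prop:local} needs four lemmas. Let $X_s$, under a law $\PP$, be the Doob transform of Brownian motion on $S$ by $e^{-\ip\xi{H(\cdot)}}$, started at $o$. It has independent stationary increments, and
\[
H_s:=H(X_s)=sv+B_s
\]
for a Brownian motion $B$ in $\fa$. The density of $X_t$ with respect to $dn'\,dH\,dn''$ is
\begin{equation}\label{eq:G}
G_{t,H}(n',n'')=e^{\lambda t+\ip{\gamma-\xi}H}\,h_t(n'a_Hn'').
\end{equation}
Put $b=H-tv$, and let $g_t$ be the Gaussian kernel of $\fa$. Then $G_{t,H}/g_t(b)$ is the density of $(n',n'')$ when $B$ is a bridge from $0$ to $b$. By continuity, this holds for every $H$.

\begin{lemma}\label{lem:sup}
Conditionally on the path $(H_s)_{s\le t}$, with $H_t=H$, the pair $(n',n'')$ has a density bounded by
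\[
C\prod_{\ip{\alpha_j}v\ge0}\Big(\int_0^te^{-2\ip{\alpha_j}{H_s}}ds\Big)^{-1/2}
\prod_{\ip{\alpha_j}v<0}\Big(\int_0^te^{-2\ip{\alpha_j}{H_s-H}}ds\Big)^{-1/2}.
\]
\end{lemma}

\begin{proof}
By Lie's theorem there are connected normal subgroups $N=N^{1}\supset\dots\supset N^{m+1}=\{o\}$ of $S$ with one-dimensional quotients. The group $N$ centralizes these quotients, and we may assume that the $j$th one has root $\alpha_j$. Choose an orthonormal basis $Y_j\in\fn^j$ of $\fn$. The Stratonovich equation of $X$ is driven by independent real Brownian motions $W^j$ along the $Y_j$, and by a component in $\fn^\perp$ which is determined by the path $(H_s)$ and is independent of the $W^j$.

Let $X^{j}$ be the solution obtained by setting $W^j,\dots,W^m$ equal to zero. Differentiating both sides shows that
\[
X_t\equiv\exp\Big(Y_j\int_0^te^{-\ip{\alpha_j}{H_s}}\,dW^j_s\Big)\,X^j_t\pmod{N^{j+1}}.
\]
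Write $X_t=\exp(\sum x_jY_j)\,a_H$. Given $(H_s)$ and $W^1,\dots,W^{j-1}$, the coordinates $x_1,\dots,x_{j-1}$ are known, and $x_j$ is Gaussian with variance $2I_j$, where $I_j=\int_0^te^{-2\ip{\alpha_j}{H_s}}ds$. Hence the joint density of the $x_j$ is at most $\prod(4\pi I_j)^{-1/2}$. Finally, the change of variables $n=n'a_Hn''a_H^{-1}$ multiplies this density by $\prod_{\ip{\alpha_j}v<0}e^{-\ip{\alpha_j}H}$.
\end{proof}

By (H1), we can fix $H_*\in\fa$ with $\ip{\alpha_j}{H_*}\ge|\alpha_j|$ for all $j$. Put
\[
\cC_R=\cC-RH_*,\qquad\cE_R=\{B_s\in\cC_R\text{ for all }s\le t\},\qquad R_H=2\dist(H,\cC)+2 .
\]
Let $G^R_{t,H}$ be the part of $G_{t,H}$ contributed by $\cE_R$. If $J=\emptyset$, then $G^R_{t,H}=G_{t,H}$.

\begin{lemma}\label{lem:upper}
Let $1<p\le\infty$ and $t\ge3$, and set
\[
\Theta=t^{-\ell/2-\chi}(1+|H^\perp|)^\chi\exp\Big(-\frac1{p'}\sum_{j\in J}\ip{\alpha_j}H^--\frac{|b|^2}{Ct}\Big).
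\]
Then, with norms taken in $L^p(N'\times N'')$, for all $H\in\fa$ and $R\ge R_H$,
\[
\|G_{t,H}\|_p\lesssim R_H^\chi\,\Theta,\qquad\|G_{t,H}-G^R_{t,H}\|_p\lesssim e^{-cR}\,\Theta .
\]
\end{lemma}

\begin{proof}
Let $\Xi$ be the bound of Lemma \ref{lem:sup}, multiplied by $\exp\sum_{j\in J}\ip{\alpha_j}H^-$. Let $R\ge R_H$, and let $T$ be the exit time of $B$ from $\cC_R$. Let $\varsigma_0$ be the time that $B$ needs to move a distance $1/2$ from its starting point, truncated at $1$. Define $\varsigma_1$ in the same way for the path run backwards from time $t$, and $\varsigma_2$ for the path run forwards from time $T$. The points $0$ and $b$ lie in $\cC_R$, at distance at least $2$ from its boundary. So $T<t$ implies $T+\varsigma_2<t$.

Restricting each integral of Lemma \ref{lem:sup} to $[0,\varsigma_0]$ or to $[t-\varsigma_1,t]$ gives
\begin{equation}\label{eq:Xi1}
\Xi\lesssim\varsigma_0^{-m}+\varsigma_1^{-m}.
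\end{equation}
If $T<t$, then $\ip{\alpha_j}{H_T}=-R\ip{\alpha_j}{H_*}$ for some $j\in J$, while $\ip{\alpha_j}H^-\le\frac R2\ip{\alpha_j}{H_*}$. Restricting that one integral to $[T,T+\varsigma_2]$ instead gives
\begin{equation}\label{eq:Xi2}
\Xi\lesssim e^{-cR}\big(\varsigma_0^{-m}+\varsigma_1^{-m}+\varsigma_2^{-m}\big)\qquad\text{on }\{T<t\}.
\end{equation}

Let $U(r,\cdot)$ be the Dirichlet heat kernel of $\cC_{R+1}$ with pole $b$, extended by zero to $r\le0$. We claim that
\begin{equation}\label{eq:claim}
g_t(b)\,\EE\big[\big(\varsigma_0^{-m}+\varsigma_1^{-m}+\varsigma_2^{-m}\mathbf 1_{T<t}\big)\mathbf 1_{\cE_{R+1}}\,\big|\,B_t=b\big]\lesssim U(t+1,0).
\end{equation}
The open unit ball around $B_T$ lies in $\cC_{R+1}$ and stays away from $b$. So $U$ is caloric in this ball at all times $r\in\R$. By the strong Markov property and the parabolic Harnack inequality, the term with $\varsigma_2$ is at most
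\begin{align*}
\EE\big[\mathbf 1_{T<t}\,\varsigma_2^{-m}\,U(t-T-\varsigma_2,B_{T+\varsigma_2})\big]
&\lesssim\EE[\varsigma_0^{-m}]\;\EE\big[\mathbf 1_{T<t}\,U(t+1-T,B_T)\big]\\
&\lesssim U(t+1,0).
\end{align*}
Here the expectations refer to unconditioned Brownian motion, for which $\varsigma_0$ has all negative moments. The term with $\varsigma_0$ is treated in the same way, with $T$ replaced by $0$, since $t\ge3$. The term with $\varsigma_1$ follows by time reversal. This proves \eqref{eq:claim}.

By \eqref{eq:coneupper},
\[
U(t+1,0)\lesssim t^{-\ell/2-\chi}R^\chi(R+|H^\perp|)^\chi e^{-|b|^2/Ct}.
\]
A probability density $f$ satisfies $\|f\|_p\le\|f\|_\infty^{1/p'}$. By Minkowski's inequality, \eqref{eq:Xi2} and \eqref{eq:claim}, the event $\cE_{R+1}\setminus\cE_R$ therefore contributes $\mathrm O(e^{-cR}\Theta)$ to the norm. Summing over $R,R+1,\dots$ proves the second estimate. In the same way, \eqref{eq:Xi1} and $R_H\le2|H^\perp|+2$ show that $\cE_{R_H}$ contributes $\mathrm O(R_H^\chi\Theta)$. This proves the first.
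\end{proof}

For $x\in\cC$, let $\QQ^x$ be the law of $X$ with $x+B$ conditioned to stay in $\cC$. Up to time $s$, its density with respect to $\PP$ is $\bm\pi(x+B_s)/\bm\pi(x)$ on the event that $x+B$ has not left $\cC$, and zero otherwise. Put $\delta=1/20$.

\begin{lemma}\label{lem:as}
Write $X_t=n'_t\,a_{H_t}n''_t$. Almost surely under $\QQ^x$, as $t\to\infty$,
\begin{enumerate}
\item[(i)] $t^{-2\delta}\ip{\alpha_j}{H_t}\to\infty$ whenever $\ip{\alpha_j}v\ge0$;
\item[(ii)] $n'_t$ converges in $N'$;
\item[(iii)] $|\log n''_t|\le e^{\mathrm O(t^\delta)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The density of $\QQ^x$ up to time $s$ has norm $\mathrm O(s^{\chi/2})$ in $L^2(\PP)$. Under $\PP$, the increments of $B$ are Gaussian and $\sup_{r\le1}d(o,X_r)$ has all moments. By the Cauchy--Schwarz inequality and the Borel--Cantelli lemma, $\QQ^x$-almost surely, for all integers $0\le r<s$,
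\begin{equation}\label{eq:good}
\sup_{s-1\le s'\le s}d(X_{s-1},X_{s'})=\mathrm O(s^\delta),\qquad|B_s-B_r|=\mathrm O\big(s^{\delta/2}\sqrt{s-r}\big).
\end{equation}
Here and below the implied constants are random. In particular, for each fixed $\tau$ with $\ip\tau v>0$,
\begin{equation}\label{eq:drift}
\ip\tau{H_s-H_r}\ge c(s-r)-\mathrm O(s^\delta).
\end{equation}
By \eqref{eq:coneupper} and \eqref{eq:lip},
\[
\QQ^x\big(\dist(x+B_s,\partial\cC)\le s^{3\delta}\big)\lesssim(s^{3\delta-1/2})^3=s^{-21/20},
\]
which is summable. Together with \eqref{eq:good} and \eqref{eq:drift}, this proves (i).

Cut $[0,t]$ at the integers, and write the $s$th increment of $X$ as an element $n_s\in N$ times an element of $A$. Then $X_t=x_1\cdots x_{\lceil t\rceil}\,a_{H_t}$, where $x_s=a_{H_{s-1}}n_sa_{H_{s-1}}^{-1}$. The distortion of $N$ in $S$ is at most exponential. So \eqref{eq:good} gives, for every polynomial $f$ of weight $\beta$,
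\[
|f(x_s)|\le\exp\big(-\ip\beta{H_s}+\mathrm O(s^\delta)\big).
\]

Consider a term of \eqref{eq:iter} for a coordinate of $n'_t$. Split the indices $1,\dots,r$ into blocks, starting a new block at each $i\ge2$ with $\ip{\tau_i}v=0$. Let $\{i,\dots,k\}$ be a block, of total weight $\beta$. By Lemma \ref{lem:alg}, either $\ip\beta v>0$, or $\beta$ is a non-empty sum of roots that vanish on $v$. Moreover, $\ip{\beta_j+\dots+\beta_k}v>0$ for $i<j\le k$. Summation by parts, (i) and \eqref{eq:drift} bound the product over the block by
\[
\exp\big(-c\,s_i^{2\delta}-c\,(s_k-s_i)+\mathrm O(s_k^\delta)\big)\lesssim\exp(-c's_k^{2\delta}).
\]
The whole term is thus $\mathrm O(\exp(-c's_r^{2\delta}))$. This is summable over all $s_1<\dots<s_r$, and (ii) follows.

For (iii), conjugate all the $x_s$ by $a_{H_t}^{-1}$. A term of \eqref{eq:iter} for a coordinate of $n''_t$ is then at most
\[
\exp\Big(\sum_i\ip{\beta_i}{H_t-H_{s_i}}+\mathrm O(t^\delta)\Big).
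\]
By summation by parts, Lemma \ref{lem:alg}(ii) and \eqref{eq:drift}, this is at most $e^{\mathrm O(t^\delta)}$. The number of terms is polynomial in $t$.
\end{proof}

This proof used only the independence and stationarity of the increments, their moments, and the law of $H_s$. It therefore applies also to the reversed process $\check X_s=X_t^{-1}X_{t-s}$, whose law does not depend on $t\ge s$. For that process $v$ is replaced by $-v$, and $B_s$ by $\check B_s=B_{t-s}-B_t$. We denote its conditioned laws by $\check\QQ^x$.

\begin{lemma}\label{lem:glue}
Condition $X$ on $H_t=H$ and on $\cE_R$, with $R$ fixed, and let $t\to\infty$.
\begin{enumerate}
\item[(i)] Suppose that $H^\perp$ is fixed, $R\ge R_H$ and $|H-tv|=\mathrm O(\sqrt t)$. Then the law of $(n',n'')$ converges to a probability measure that depends only on $R$ and $H^\perp$.
\item[(ii)] Suppose that $v=0$, $R\geq2$, and $H/\sqrt t$ stays in a compact subset of $\cC$. Then the law of $n'$ converges to a probability measure that depends only on $R$.
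\end{enumerate}
\end{lemma}

\begin{proof}
Put $x=RH_*$ and $y=b+RH_*$. On $[0,t/2]$, the conditioned law of $X$ has density $q_{t/2}(x+B_{t/2},y)/q_t(x,y)$ on surviving paths. By \eqref{eq:coneupper} and \eqref{eq:coneasym}, it is at most $C\QQ^x$. Likewise, the conditioned law of $\check X$ on $[0,t/2]$ is at most $C\check\QQ^y$.

(i) Here $\check\QQ^y$ does not depend on $t$, because $y$ is fixed modulo $V$. For fixed $r$, the pair $(X,\check X)$ on $[0,r]$ has, on surviving paths, the density
\[
\frac{q_{t-2r}(x+B_r,\,y+\check B_r)}{q_t(x,y)}\longrightarrow
\frac{\bm\pi(x+B_r)}{\bm\pi(x)}\cdot\frac{\bm\pi(y+\check B_r)}{\bm\pi(y)}
\]
with respect to its unconditioned law. By Scheff\'e's lemma, its law converges in total variation to $\QQ^x\otimes\check\QQ^y$. Write
\[
X_{t/2}=n_1'\,a_{H^1}n_1'',\qquad\check X_{t/2}=n_2'\,a_{H^2}n_2'',
\]
where $n'_2\in N_-N_0$, $n_2''\in N_+$ and $H^1-H^2=H$. By Lemma \ref{lem:as}(ii) and the two dominations, $n_1'$ and $n_2'$ are close in probability to their values at a large fixed time $r$. Hence $(n'_1,n'_2)$ converges in law.

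Decompose $n_1''(n_2'')^{-1}=k'k''$ in $N'N''$. Then
\[
X_t=X_{t/2}\check X_{t/2}^{-1}
=n_1'\,\big(a_{H^1}k'a_{H^1}^{-1}\big)\,a_H\,\big(a_{H^2}k''a_{H^2}^{-1}\big)\,(n_2')^{-1}.
\]
By Lemma \ref{lem:as}(iii), $k'$ and $k''$ have size at most $e^{\mathrm O(t^\delta)}$ in probability. By Lemma \ref{lem:as}(i), both conjugates therefore tend to the identity in probability. Write $(n_2')^{-1}=n_0n_-$ in $N_0N_-$. Since $\exp V$ centralizes $N_0$, the coordinates $(n',n'')$ of $X_t$ have the same limit in law as
\[
\big(n_1'\,a_{H^\perp}n_0a_{H^\perp}^{-1},\ n_-\big).
\]

(ii) Here $N'=N$. The same argument, applied to $X$ alone, shows that $n_1'$ converges in law to the limit given by Lemma \ref{lem:as} under $\QQ^x$. On $[0,t/2]$, the density of $\check\QQ^y$ with respect to the unconditioned law is bounded in $L^2$, by scaling. Two facts follow, each with probability tending to one. First, $\ip{\alpha_j}{H_s}\ge t^{1/4}$ for all $j$ and all $s\in[t/2,t]$. Indeed, a free path started at $y$ is unlikely to come within $\mathrm O(t^{1/4})$ of $\partial\cC$ without leaving $\cC$ by time $t/2$. Second, all unit increments of $X$ on $[t/2,t]$ have length at most $t^\delta$. So $(n_1')^{-1}n'$ is a product of at most $t$ factors of size $\mathrm O(e^{-ct^{1/4}})$, and it tends to the identity.
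\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
(i) For the $H$ under consideration and large $t$, we have $\sigma(H)=\ip\gamma H$. So the factor that multiplies $\Phi_v$ equals
\[
c(t,H)=t^{-\ell/2-\chi}\exp\big(-\lambda t+\ip{\xi-\gamma}H-|H-tv|^2/4t\big).
\]
Consider the functions
\[
F_{t,H}(r,y,y')=h_{t+r}(y,a_Hy')/c(t,H).
\]
They are locally uniformly bounded, by \eqref{eq:harnack}, \eqref{eq:G} and Lemma \ref{lem:upper} with $p=\infty$. They solve $2\partial_rF=(\Delta_y+\Delta_{y'})F$, so they are locally equicontinuous.

Fix $H_1\in\fa$. By Lemma \ref{lem:glue}(i) and \eqref{eq:coneasym}, for every large $R$ the measures
\[
t^{\ell/2+\chi}\,e^{|H-tv|^2/4t}\,G^R_{t,H+H_1}\,dn'\,dn''
\]
converge weakly to a non-zero measure that depends only on $R$ and $H_1$. By Lemma \ref{lem:upper}, dropping the superscript $R$ changes their densities by $\mathrm O(e^{-cR})$, uniformly. Letting $R\to\infty$ and using equicontinuity, we conclude that
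\begin{equation}\label{eq:special}
h_t(n'a_{H_1}a_Hn'')/c(t,H)
\end{equation}
converges to a limit that depends only on $(n',H_1,n'')$ and is not identically zero.

General $y,y'$ reduce to this case. We have $h_t(y,a_Hy')=h_t(y^{-1}a_Hy')$. Write $y'=n_+y_0n''$ with $n_+\in N_+$ and $y_0\in N_0A$, and write $y^{-1}y_0=n'a_{H_1}n_-$ with $n_-\in N_-$. The element $y_0$ commutes with $a_H$, while $a_Hn_+a_H^{-1}$ and $a_H^{-1}n_-a_H$ tend to the identity. By equicontinuity we may delete first $n_+$ and then $n_-$, which leaves \eqref{eq:special}.

Thus $F_{t,H}(0,\cdot,\cdot)$ converges locally uniformly to a non-zero function $\Phi_v\ge0$. Since $c(t+r,H)/c(t,H)\to e^{-\lambda r}$, we have $F_{t,H}\to e^{-\lambda r}\Phi_v$. Hence $\Phi_v$ is an eigenfunction in each variable, and it is positive by the strong maximum principle.

(ii) Normalize by $\bm\pi(H)c(t,H)$, where now $\bm\pi(H)\asymp t^{\chi/2}$, and use Lemma \ref{lem:glue}(ii). The argument is the same. No reduction is needed, because every $y^{-1}$ has the form $n'a_{H_1}$.
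\end{proof}

\begin{remark}\label{rem:explicit}
For $p>2$ we have $v_p=0$ and $V=\{0\}$, so that
\[
k_p(y,x)=\frac{\varphi(y^{-1}x)}{\varphi(x)},\qquad\text{where}\quad\varphi(x)=\lim_{t\to\infty}\frac{h_t(x)}{h_t(o)}.
\]
On a symmetric space, $\varphi=\varphi_0$. Suppose instead that all roots are positive on $v_p$. Let $\nu_p$ be the density of the limit of $n'_t$ under $\PP$, and let $S$ act on $N=S/A$. Then \eqref{eq:G} gives
\[
k_p(y,na_H)=e^{\frac2p\ip\rho{H(y)}}\,\frac{\nu_p(y^{-1}\cdot n)}{\nu_p(n)} .
\]
This expression takes the place of the power of the Poisson kernel in Theorem \ref{thm:known}.
\end{remark}

\section{$L^p$ convergence}\label{sec:conv}

We now prove Theorem \ref{thm:main}. Take $v=v_p$, so that $\xi=\xi_p$ and $\lambda=\lambda_p$. For regular $p$, the \emph{critical region} is
\[
B_p(t,L)=\big\{n'a_Hn'':\ |\log n'|,\ |\log n''|,\ |H^\perp|\le L,\quad|H-tv_p|\le L\sqrt t\,\big\}.
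\]
For $p=2$ it is
\[
B_2(t,L)=\big\{na_H:\ |\log n|\le L,\quad|H|\le L\sqrt t,\quad\ip{\alpha_j}H\ge\sqrt t/L\ \text{ for all }j\big\}.
\]

\begin{proposition}\label{prop:conc}
Under the assumptions of Theorem \ref{thm:main}, formula \eqref{eq:norm} holds, and
\[
\lim_{L\to\infty}\ \limsup_{t\to\infty}\ \|h_t\|_p^{-1}\,\|h_t\|_{L^p(S\setminus B_p(t,L))}=0 .
\]
\end{proposition}

\begin{proof}
For $p<\infty$, formula \eqref{eq:G} gives
\begin{equation}\label{eq:hp}
h_t(x)^p\,dx=e^{-p\lambda_pt}\,\big(e^{\ip{\xi_p-\gamma/p'}H}\,G_{t,H}(n',n'')\big)^p\,dn'\,dH\,dn''.
\end{equation}

\emph{Regular $p\in(1,\infty)$.} Write $H=tv+\sqrt t\,\zeta+H^\perp$ with $\zeta\in V$. The vector
\[
\xi_p-\frac\gamma{p'}=-\frac1{p'}\sum_{j\in J}(1-\theta_j)\,\alpha_j
\]
is orthogonal to $V$. By Proposition \ref{prop:local}(i), the functions
\[
f_t(n',\zeta,H^\perp,n'')=t^{\ell/2+\chi}\,e^{\ip{\xi_p-\gamma/p'}H}\,G_{t,H}(n',n'')
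\]
converge locally uniformly to a positive function $f$.

For fixed $(\zeta,H^\perp)$, they also converge in $L^p(N'\times N'')$. Indeed, the part of $f_t$ that comes from $G^R_{t,H}$ is uniformly bounded by Lemma \ref{lem:upper}. As a measure it is tight, by Lemma \ref{lem:glue} and \eqref{eq:coneasym}. The remaining part has $L^p$ norm $\mathrm O(e^{-cR})$.

Regularity gives
\[
\sum_{j\in J}\big((1-\theta_j)\ip{\alpha_j}H+\ip{\alpha_j}H^-\big)
=\sum_{j\in J}\big((1-\theta_j)\ip{\alpha_j}H^++\theta_j\ip{\alpha_j}H^-\big)\ge c\,|H^\perp| .
\]
So Lemma \ref{lem:upper} bounds the norm of $f_t$ in $L^p(N'\times N'')$ by $Ce^{-c|H^\perp|-c|\zeta|^2}$. By dominated convergence, $f_t\to f$ in $L^p$ with respect to all four variables. Since $dH=t^{(\dim V)/2}\,d\zeta\,dH^\perp$, both assertions follow from \eqref{eq:hp}.

\emph{Regular $p=1$.} Here $J=\emptyset$ and $\|G_{t,H}\|_1=g_t(b)$. The same argument applies, with this identity as the domination.

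\emph{The case $p=2$.} Here $\xi_p=\gamma/2=\rho$. Put $f_t(n,\zeta)=t^{(\ell+\chi)/2}\,G_{t,\sqrt t\zeta}(n)$. Since $\sum_j\ip{\alpha_j}H^-\gtrsim\dist(H,\cC)$, Lemma \ref{lem:upper} gives
\[
\|f_t(\cdot,\zeta)\|_{L^2(N)}\lesssim\exp\big(-c\sqrt t\,\dist(\zeta,\cC)-c|\zeta|^2\big).
\]
For $\zeta\notin\overline\cC$, this norm tends to zero. For $\zeta\in\cC$, the function $f_t(\cdot,\zeta)$ converges in $L^2(N)$ to a positive limit. This follows as before, now from part (ii) of Proposition \ref{prop:local} and of Lemma \ref{lem:glue}. Dominated convergence and $dH=t^{\ell/2}d\zeta$ give both assertions.

\emph{The case $p=\infty$.} For $p>2$, the regions $B_p(t,L)$ do not depend on $p$, nor on $t\ge1$. They are compact and exhaust $S$. By \eqref{eq:harnack}, $h_t(x)$ is at most a constant times the $L^3$ norm of $h_{t+1}$ on the unit ball around $x$. Since $\kappa_3=\kappa_\infty$ and $\lambda_3=\lambda_\infty$, the case $p=3$ shows that $t^{\kappa_\infty}e^{\lambda_\infty t}h_t$ is uniformly small outside a large compact set, for large $t$. On compact sets it converges uniformly to a positive limit, by Proposition \ref{prop:local}(i).
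\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to prove the assertions on the kernels \eqref{eq:kp} and \eqref{eq:k2}. By Proposition \ref{prop:local}, $k_p(\cdot,x)$ is a positive eigenfunction with eigenvalue $\lambda_p$, equal to $1$ at $o$. The gradient estimate gives $w_p(y)\le e^{Cd(o,y)}$.

Fix $y\in S$. By left invariance and Proposition \ref{prop:local},
\[
\sup_{x\in B_p(t,L)}\Big|\frac{h_t(y,x)}{h_t(x)}-k_p(y,x)\Big|\longrightarrow0\qquad\text{for every }L .
\]
Outside the critical region we use \eqref{eq:harnack}, which gives
\[
|h_t(y,\cdot)-k_p(y,\cdot)\,h_t|\le C_y\,h_{t+1}+w_p(y)\,h_t .
\]
We have $\|h_{t+1}\|_p\le\|h_t\|_p$, and $B_p(t+1,L/2)\subseteq B_p(t,L)$ for large $t$. Proposition \ref{prop:conc} therefore shows that
\[
\epsilon_t(y):=\|h_t\|_p^{-1}\,\|h_t(y,\cdot)-k_p(y,\cdot)\,h_t\|_p\longrightarrow0 .
\]
Since $\|h_t(y,\cdot)\|_p=\|h_t\|_p$, this forces $w_p(y)\ge1$, and hence $\epsilon_t(y)\le2w_p(y)$. By Minkowski's inequality, the left side of \eqref{eq:conv} is at most $\int|u_0(y)|\,\epsilon_t(y)\,dy$. This tends to zero by dominated convergence.
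\end{proof}

\begin{remark}\label{rem:generic}
Suppose that $p>1$ is not regular. Let $F$ be the face of the arrangement of root hyperplanes whose closure is the normal cone of $\cZ$ at $p'\xi_p$. Then $v_p$ lies in the closure of a facet of $F$. If $\zeta\ne0$ is normal to that facet within the span of $F$, then $\ip{v_p}\zeta=0$, that is,
\[
p'\ip\rho\zeta=\ip{\gamma_F}\zeta,\qquad\text{where}\quad\gamma_F=\sum_{\alpha_j>0\text{ on }F}\alpha_j .
\]
This equation has at most one solution $p$ unless both linear forms $\rho$ and $\gamma_F$ vanish at $\zeta$. They do not both vanish identically on the span of $F$, because $\gamma_F-\rho$ is positive on $F$. As the inner product on $\fa$ varies, $\zeta$ takes all directions of this span transverse to the facet. There are finitely many faces. So for an open dense set of metrics, only finitely many $p$ are not regular.
\end{remark}

\section{Non-positive curvature and Einstein manifolds}\label{sec:curv}

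By the structure theory of \cite{Ale75,AW76}, a simply connected homogeneous manifold of non-positive curvature without Euclidean factor is isometric to a group $S=N\rtimes A$ with real roots, satisfying (H1) and (H2), with a left-invariant metric for which $\fa\perp\fn$.

\begin{proposition}\label{prop:rho}
For such a group and metric, $\ip\rho\alpha>0$ for every root $\alpha$.
\end{proposition}

\begin{proof}
Let $\mathfrak b=\alpha^\perp\subset\fa$. For $\mu\in\mathfrak b^*$, let $\mathfrak m_\mu$ be the sum of the spaces $\fn_\beta$ with $\beta|_{\mathfrak b}=\mu$. By (H1), the roots in $\mathfrak m_0$ are positive multiples of $\alpha$, so they contribute positively to $\ip\rho\alpha$. Fix $\mu\ne0$, and let $e_1\le\dots\le e_k$ be the numbers $\ip\beta\alpha$ for the roots in $\mathfrak m_\mu$, with multiplicity. It suffices to prove that
\begin{equation}\label{eq:pair}
e_i+e_{k+1-i}\ge0\qquad\text{for all }i .
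\end{equation}

The projection $S\to\fa$ is a Riemannian submersion whose horizontal leaves are the cosets $nA$. So the isometry $a_H$ moves a point of $nA$ by at least $|H|$, with equality exactly when $n$ commutes with $a_H$. By (H2), the common set of minimal displacement of all $a_H$, $H\in\mathfrak b$, is $(\exp\mathfrak m_0)A$. This set is therefore convex. It is the Riemannian product of $\mathfrak b$ and the group $S_1=(\exp\mathfrak m_0)\exp\R\alpha$.

The group $S_1$ admits a left-invariant metric of negative curvature \cite{Hei74}, so it is Gromov hyperbolic. Take $n\ne o$ in $\exp\mathfrak m_0$. The geodesic rays $r\mapsto a_{r\alpha}$ and $r\mapsto na_{r\alpha}$ diverge. Hence there is a geodesic line $\omega$ in $S_1$ such that, for $r\ge0$, the points $\omega(r)$ and $\omega(-r)$ stay at bounded distance from $a_{r\alpha}$ and $na_{r\alpha}$ respectively.

Suppose that \eqref{eq:pair} fails for some $i$. Choose $H\in\mathfrak b$ with $e_{k+1-i}<\mu(H)<-e_i$. Let $E_j$ be the sum of the spaces $\fn_\beta\subseteq\mathfrak m_\mu$ with $\ip\beta\alpha\le e_j$. Since $\dim E_j\ge j$ and $\Ad(n)$ preserves $\mathfrak m_\mu$, there is a non-zero vector
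\[
Y\in E_i\cap\Ad(n)E_{k+1-i}.
\]
The Killing field generated by $Y$ has norm $|\Ad(g^{-1})Y|>0$ at $g\in S$. Along the geodesic $r\mapsto\omega(r)\,a_{rH}$, this norm is at most
\[
e^{r(e_i+\mu(H)+\mathrm o(1))}\quad\text{as }r\to+\infty,\qquad
e^{|r|(e_{k+1-i}-\mu(H)+\mathrm o(1))}\quad\text{as }r\to-\infty .
\]
So it tends to zero at both ends. This is impossible, because the norm of a Jacobi field is convex in non-positive curvature.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:curv}]
A homogeneous Einstein manifold of negative scalar curvature is isometric to a simply connected solvable group with a left-invariant metric \cite{BL22,BL23}. In this group, the orthogonal complement $\fa$ of the derived algebra $\fn$ is abelian \cite{Lau10}. By \cite[\S4]{Heb98}, the group can be chosen so that $\ad H$ is symmetric and non-zero for all non-zero $H\in\fa$, and $\ad\rho$ has positive eigenvalues on $\fn$.

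Together with Proposition \ref{prop:rho}, this shows that in both cases $\X$ is an $NA$ group with $\ip\rho{\alpha_j}>0$ for all $j$. For $1\le p<2$ we then have
\[
\xi_p=\frac{2\rho}{p'},\qquad v_p=2\Big(\frac2p-1\Big)\rho,\qquad J(v_p)=\emptyset .
\]
So $p$ is regular, $\lambda_p=4|\rho|^2/(pp')$ and $\kappa_p=\ell/(2p')$. For $p\ge2$ we have $v_p=0$, $V(0)=\{0\}$ and $\lambda_p=|\rho|^2$. Theorem \ref{thm:main} applies in all cases.
\end{proof}

\section{Appendix}

We illustrate the results on the groups $\R^2\rtimes\R^\ell$ with the left-invariant metrics
\[
|dH|^2+e^{2\ip{\alpha_1}H}dn_1^2+e^{2\ip{\alpha_2}H}dn_2^2 .
\]

\subsection*{Irrational exponents}
Let $\ell=2$, and let $\vartheta\in(0,\pi)$ be the angle between $\alpha_1$ and $\alpha_2$. All these manifolds are bi-Lipschitz to a product of two hyperbolic planes, which corresponds to $\vartheta=\pi/2$. The curvature is non-positive exactly when $\vartheta\le\pi/2$. The cone $\cC(0)$ has opening $\pi-\vartheta$, so
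\[
\|h_t\|_p\sim c_p\,t^{-1-\frac\pi{\pi-\vartheta}}\,e^{-|\alpha_1+\alpha_2|^2t/4},\qquad2<p\le\infty .
\]
For $\vartheta\le\pi/2$ and $p<2$, the mass function is given by Remark \ref{rem:explicit} with
\[
\nu_p(n)=\EE\prod_{j=1}^2\frac{e^{-n_j^2/4I_j}}{\sqrt{4\pi I_j}},\qquad
I_j=\int_0^\infty e^{-2\ip{\alpha_j}{sv_p+B_s}}\,ds .
\]

\subsection*{An additional phase transition}
Take $\alpha_1=(1,0)$ and $\alpha_2=(-2,1)$, so that $\rho=(-\frac12,\frac12)$ and $\ip\rho{\alpha_1}<0$. The point of $\cZ$ nearest to $p'\rho$ is the vertex $\alpha_2$ if $1<p\le4/3$. It is $\alpha_2+(2-\frac{p'}2)\alpha_1$ if $4/3\le p\le2$. Every $p\notin\{4/3,2\}$ is regular. With $\chi=\pi/\arctan\frac12$, Theorem \ref{thm:main} gives the following values.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
p&v_p&\lambda_p&\kappa_p\\ \hline
1\le p<\frac43&\big(\frac4{p'}-1,\ 1-\frac2{p'}\big)&\frac3{p'}-\frac5{(p')^2}&\frac1{p'}\\
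\frac43<p<2&\big(0,\ 1-\frac2{p'}\big)&\frac14+\frac1{pp'}&2-\frac1{2p}\\
p=2&0&\frac12&\frac{1+\chi}2\\
2<p\le\infty&0&\frac12&1+\chi
\end{array}
\]
For $p<4/3$, the critical region travels outside the positive chamber. For $4/3<p<2$, it stays at bounded distance from the wall $\ip{\alpha_1}H=0$.

\subsection*{Zero velocity below $p=2$}
Finally, let $\ell=1$, $\alpha_1=a$ and $\alpha_2=-b$, with $a>b>0$. Condition (H1) fails, but Theorem \ref{thm:rate} applies with $\cZ=[-b,a]$ and $\rho=(a-b)/2$. It shows that $v_p=0$ and $\lambda_p=\rho^2$ exactly when $p\ge2a/(a+b)$. This threshold takes every value in $(1,2)$.

\end{document}
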